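\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[all,cmtip]{xy}

\newcommand{\D}{\mathbf{d}}
\newcommand{\R}{\mathbf{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\fim}{\operatorname{FIM}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Counting relations in inverse monoid presentations]{Counting relations in presentations of inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gilbert and McDougall that the Squier complex of an inverse monoid presentation yields a free presentation of the relation module, whose kernel is the module of identities. To a path in the complex we attach a weight, which counts the relations applied along it according to their right contexts. On each star group of the complex the weight turns out to be the abelianisation map. This supplies the free module and its action at once, so that neither free crossed modules nor presentations of the star groups are needed.
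\end{abstract}

\maketitle

\section*{Introduction}
The relation module of a group presentation is a quotient of the free module on the defining relations, and the kernel, known as the module of identities, records the dependencies between those relations \cite{BrHu}. For a monoid presentation such dependencies are studied through the loops in a complex of rewritings. Inverse monoids call for a mixture of the two theories. Their congruences are not described by normal subgroups, and to treat them simply as monoids is expensive: a free inverse monoid of positive rank is not finitely presented as a monoid \cite{Schein}, nor even of type $\mathrm{FP}_2$ \cite{GrSt}.

The complex of rewritings goes back to Squier \cite{SOK}, and was developed by Pride \cite{Pr}, Kilibarda \cite{Ki}, and Guba and Sapir \cite{GuSa}. Its fundamental groupoid was related to crossed modules, for presentations of groups, in \cite{Gi1,GM1}. Relation modules for inverse semigroups were introduced by Gilbert \cite{Gi2}. In \cite{GM2}, Gilbert and McDougall build a Squier complex for a presentation of an inverse monoid $M$, and extract from it a group $S_e$ of paths and a subgroup $\pi_e$ of loops for each idempotent $e$. Their main result \cite[Theorem 4.10]{GM2} is an exact sequence of $M$--modules
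\[ 0 \to \bigsqcup_e \pi_e \to \bigsqcup_e S_e^{ab} \to \cK \to 0 \]
in which $\cK$ is the relation module and the middle term is free. Their proof, the only one known to us, finds a presentation for each $S_e$, and uses it to identify these groups with a free crossed module over a groupoid. It then shows that such a crossed module abelianises to a free module over a quotient groupoid, and extends the groupoid action to $M$. The module structure on the loops is obtained separately, from a theory of pseudoregular groupoids.

In this paper we replace all of these steps by a count. An edge of the complex applies a relation $l=r$ between a left context $p$ and a right context $q$. We discard $p$, remember only the image in $M$ of $qe$, where $e$ is the idempotent of the component, and add the results along a path. Opposite sides of a $2$--cell contribute equally, so we obtain a homomorphism from $S_e$ to a free abelian group. Generators of $S_e$ with the same count are conjugate, so this homomorphism is the abelianisation. The count takes its values in a free $M$--module, from which all three terms of the sequence inherit their module structures.

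Counts of this kind are well known for monoid presentations. They underlie the proofs by Cremanns and Otto \cite{CrOt}, Lafont \cite{Laf} and Pride \cite{Pr} that finite derivation type implies $\mathrm{FP}_3$, and a two-sided version is used in \cite{GuSa} to study abelianisations of diagram groups. Our contribution is to adapt the count to the complex of \cite{GM2} and to observe that it computes $S_e^{ab}$ exactly. Two ingredients are retained from \cite{GM2}, and proved afresh. One is the elementary description of $S_e$ in Lemma \ref{star}. The other is the final splitting argument, which for groups is in \cite{BrHu}. Beyond the basic arithmetic of inverse monoids, the only result that we quote is the Nielsen--Schreier theorem, that subgroups of free groups are free.

We fix notation in section \ref{background} and describe the complex in section \ref{squier}. The count is introduced in section \ref{relmod}, and the main result is Theorem \ref{main}. As a supplement, section \ref{crossed} shows that a non-commutative count also recovers the free crossed module of \cite[Theorem 4.7]{GM2}.

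\section{Background and notation}
\label{background}
We refer to \cite{Law} for inverse semigroups. We shall constantly use the facts that idempotents commute and that $(st)^{-1}=t^{-1}s^{-1}$. Maps are written on the right, and a bar denotes the image of an element of a group in its abelianisation.

\subsection{Modules for inverse monoids}
\label{modules}
Let $M$ be an inverse monoid with semilattice of idempotents $E$. An \textit{$M$--module} is a disjoint union of abelian groups $A_e$ $(e \in E)$, together with homomorphisms $A_e \to A_{m^{-1}em}$, $a \mapsto a \lhd m$, for all $e \in E$ and $m \in M$, such that
\[ a \lhd e = a \quad \text{and} \quad (a \lhd m) \lhd n = a \lhd mn \qquad (a \in A_e,\ m,n \in M). \]
This is Lausch's notion \cite{Lau}: his sum of $a \in A_e$ and $b \in A_f$ is recovered as $a \lhd ef + b \lhd ef$. Morphisms are families of homomorphisms that commute with the action. Submodules, quotients and exactness are understood one idempotent at a time.

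Given a set $Z$ and an idempotent $f_z$ for each $z \in Z$, the \textit{free} $M$--module on $Z$ has as its component at $e$ the free abelian group on the pairs $(z,m)$ with $m^{-1}m=e$ and $mm^{-1} \leqslant f_z$. The action is $(z,m) \lhd n = (z,mn)$.

\subsection{The relation module}
From now on $\cP=[X:\cR]$ is an inverse monoid presentation of $M$, so that $M$ is the quotient of the free inverse monoid $\fim(X)$ by the congruence generated by the pairs $(l,r) \in \cR$. No finiteness is assumed. We use $l$ and $r$ also for the images of these words in any quotient of $\fim(X)$.

Let $\cT$ be the quotient of $\fim(X)$ by the congruence generated by all pairs of idempotents that become equal in $M$, and let $\psi : \cT \to M$ be the induced surjection. This congruence is the smallest one that agrees on idempotents with the congruence defining $M$, so $\cT$ is the monoid $\cT(M,X)$ of \cite{GM2}.

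Every idempotent has the form $t^{-1}t$, and so the idempotents of $\cT$ and of $M$ all come from idempotents of $\fim(X)$. Hence $\psi$ is bijective on idempotents, and we write $E$ for both semilattices. In particular,
\begin{equation}
\label{sep}
u\psi = v\psi \quad \Longrightarrow \quad uu^{-1}=vv^{-1} \ \text{ and } \ u^{-1}u=v^{-1}v .
\end{equation}
For $e \in E$ put $K_e = \{ k \in \cT : k\psi = e \}$.

\begin{lemma}
\label{kernel}
Let $e \in E$.
\begin{enumerate}
\item[(a)] $K_e$ is a free group, with identity $e$.
\item[(b)] If $x,y \in \cT$ and $k=xy \in K_e$, then $k^{-1}x=(ye)^{-1}$ and $(ye)^{-1}(ye)=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $K_e$ is closed under products and inverses, and \eqref{sep} gives $kk^{-1}=e=k^{-1}k$ for $k \in K_e$. So it is a group. The natural map from $\fim(X)$ to the free group $F(X)$ sends all idempotents to $1$, and therefore factors through $\cT$. If $k \in K_e$ maps to $1$, then $k$ is represented by a word that freely reduces to the empty word. Such a word represents an idempotent, by induction on its length: if non-empty, it has the form $xvx^{-1}v'$ with $x$ a letter and $v,v'$ shorter words of the same kind. Hence $k=e$. Thus $K_e$ embeds in $F(X)$, and is free by the Nielsen--Schreier theorem.

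(b) Since $e=k^{-1}k$ we have
\[ (ye)^{-1} = ey^{-1} = y^{-1}(x^{-1}x)(yy^{-1}) = y^{-1}x^{-1}x = k^{-1}x . \]
Now multiply on the right by $ye$.
\end{proof}

\begin{defn}
The \textit{relation module} of $\cP$ is $\cK = \bigsqcup_{e \in E} K_e^{ab}$, with the action $\ol{k} \lhd t\psi = \ol{t^{-1}kt}$ for $t \in \cT$.
\end{defn}

That this rule defines an $M$--module will emerge from the proof of Theorem \ref{main}.

\section{The Squier complex and its star groups}
\label{squier}

\begin{defn}
The \textit{Squier complex} $\Sq(\cP)$ of \cite{GM2} has vertex set $\cT$, and an edge $(p,l,r,q)$ from $plq$ to $prq$ for all $p,q \in \cT$ and $(l,r) \in \cR$. The monoid $\cT$ acts on both sides, by multiplication on vertices and by
\[ s(p,l,r,q)t = (sp,l,r,qt) \]
on edges. For each pair of edges $a : x \to x'$ and $b : y \to y'$, a $2$--cell is attached along the square
\begin{equation}
\label{cell}
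\vcenter{\xymatrix@=3em{
xy \ar[r]^{ay} \ar[d]_{xb} & x'y \ar[d]^{x'b} \\
xy' \ar[r]_{ay'} & x'y' }}
\end{equation}
\end{defn}

A \textit{path} is an edge path, in which edges may be traversed in either direction. We write $\alpha\D$ and $\alpha\R$ for the initial and final vertices of $\alpha$, and $\circ$ for concatenation. Equations between paths are read in the fundamental groupoid, that is, up to homotopy with fixed ends. The actions of $\cT$ carry $2$--cells to $2$--cells, and so they pass to homotopy classes.

For paths $\alpha : x \to x'$ and $\beta : y \to y'$, the squares \eqref{cell} formed from an edge of $\alpha$ and an edge of $\beta$ fit together into a rectangular grid. Its boundary gives
\begin{equation}
\label{grid}
\alpha y \circ x'\beta = x\beta \circ \alpha y' .
\end{equation}

Two vertices are joined by a path precisely when they are related by the congruence on $\cT$ generated by $\cR$. The quotient by this congruence is $M$, so the vertex sets of the components are the fibres of $\psi$. We write $\Sq_e$ for the component with vertex set $K_e$.

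\begin{defn}
For $e \in E$, let $S_e$ be the set of homotopy classes of paths $\alpha$ with $\alpha\D=e$ and $e\alpha=\alpha=\alpha e$, with the product
\[ \alpha * \beta = \alpha \circ (\alpha\R)\beta . \]
Let $\pi_e = \{ \alpha \in S_e : \alpha\R = e \}$, on which $*$ coincides with $\circ$.
\end{defn}

These are the objects $\operatorname{star}_e^{\bowtie}$ and $\pi_e^{\bowtie}$ of \cite{GM2}. For $\alpha \in S_e$ and $t \in \cT$ we put $\alpha^t = t^{-1}\alpha t$. This path starts at $f=t^{-1}et$, and it lies in $S_f$ because $tf=et$ and $ft^{-1}=t^{-1}e$.

Let $U_e$ be the set of triples $(l,r,u)$ with $(l,r) \in \cR$, $u \in \cT$ and
\begin{equation}
\label{triples}
u^{-1}u = e = (lu)^{-1}(lu) .
\end{equation}
Each such triple determines an edge
\[ \lambda(l,r,u) = ((lu)^{-1},l,r,u) \in S_e . \]
If $a=(p,l,r,q)$ is any edge of $\Sq_e$, starting at $k=plq$, then Lemma \ref{kernel}(b), applied to the factorisations $k=(pl)q$ and $k=p(lq)$, shows that
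\begin{equation}
\label{edge}
(l,r,qe) \in U_e \quad \text{and} \quad k^{-1}ae = \lambda(l,r,qe) .
\end{equation}

The next lemma collects what we need of \cite[Lemmas 4.2--4.4 and Proposition 4.6]{GM2}.

\begin{lemma}
\label{star}
Let $e \in E$.
\begin{enumerate}
\item[(a)] $S_e$ is a group, generated by the edges $\lambda(l,r,u)$ with $(l,r,u) \in U_e$, and $\R : S_e \to K_e$ is a surjective homomorphism with kernel $\pi_e$.
\item[(b)] If $\alpha,\beta \in S_e$ and $k=\beta\R$, then $\alpha * \beta = \beta * \alpha^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta \in S_e$ end at $h,k \in K_e$.

(a) The path $\alpha * \beta = \alpha \circ h\beta$ lies in $S_e$ and ends at $hk$, and both bracketings of $\alpha * \beta * \gamma$ give $\alpha \circ h\beta \circ hk\gamma$. So $S_e$ is a monoid, whose identity is the constant path at $e$, and $\R$ is a homomorphism.

For any path $\gamma$ in $\Sq_e$, put $\wh{\gamma} = (\gamma\D)^{-1}\gamma e \in S_e$. If $\gamma : x \to y$ and $\delta : y \to z$, then
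\[ \wh{\gamma} * \wh{\delta} = x^{-1}\gamma e \circ (x^{-1}y)y^{-1}\delta e = \wh{\gamma \circ \delta} . \]
Thus $\gamma \mapsto \wh{\gamma}$ is a functor from the fundamental groupoid of $\Sq_e$ to the monoid $S_e$, and it is onto because $\wh{\alpha}=\alpha$ for $\alpha \in S_e$. Hence $S_e$ is a group generated by the images of the edges, which are given by \eqref{edge}. Finally, any $y \in K_e$ is the end of a path $\gamma$ from $e$, and then $\wh{\gamma}\R=y$.

(b) By \eqref{grid}, $\alpha * \beta = \alpha e \circ h\beta = e\beta \circ \alpha k = \beta \circ k(k^{-1}\alpha k) = \beta * \alpha^k$.
\end{proof}

\section{A free presentation of the relation module}
\label{relmod}

\subsection{The weight of a path}
Let $\cF$ be the free $M$--module on $\cR$, in which the relation $(l,r)$ is assigned the idempotent $l^{-1}l$. Its component at $e$ is the free abelian group $\Z B_e$ on the set
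\[ B_e = \{ (l,r,m) : (l,r) \in \cR,\ m \in M,\ m^{-1}m = e = (lm)^{-1}(lm) \}, \]
since $mm^{-1} \leqslant l^{-1}l$ is equivalent to $m^{-1}l^{-1}lm=m^{-1}m$. The conditions \eqref{triples} are equations between idempotents, and so $(l,r,u) \in U_e$ if and only if $(l,r,u\psi) \in B_e$. In view of \eqref{edge} we can make the following definition.

\begin{defn}
The \textit{weight} of an edge $a=(p,l,r,q)$ of $\Sq_e$ is
\[ aw = (l,r,(qe)\psi) \in B_e . \]
The weight $\gamma w \in \Z B_e$ of a path $\gamma$ in $\Sq_e$ is the sum of the weights of its edges, with a minus sign for each edge traversed backwards.
\end{defn}

\begin{prop}
\label{weight}
The weight induces an isomorphism $S_e^{ab} \to \Z B_e$ for each $e \in E$, and
\begin{equation}
\label{equiv}
(\alpha^t)w = (\alpha w) \lhd t\psi \qquad (\alpha \in S_e,\ t \in \cT).
\end{equation}
\end{prop}

\begin{proof}
Consider a square \eqref{cell} in $\Sq_e$. The edges $xb$ and $x'b$ differ only in their left contexts, which the weight ignores. The edges $ay$ and $ay'$ have equal weights because $y\psi=y'\psi$. So homotopic paths have equal weights. Again because left contexts are ignored, $(h\beta)w=\beta w$ for $h \in K_e$ and $\beta \in S_e$. Hence $w : S_e \to \Z B_e$ is a homomorphism, and induces $\ol{w} : S_e^{ab} \to \Z B_e$.

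We now write down its inverse. Suppose that $(l,r,u),(l,r,v) \in U_e$ with $u\psi=v\psi$. Then $k=u^{-1}v$ lies in $K_e$, and $uk=v$ by \eqref{sep}, so that
\[ \lambda(l,r,v) = \lambda(l,r,u)^k . \]
Since $k$ is the end of an element of $S_e$, Lemma \ref{star}(b) shows that $\lambda(l,r,u)$ and $\lambda(l,r,v)$ are conjugate in $S_e$. There is therefore a well-defined homomorphism
\[ \mu : \Z B_e \to S_e^{ab}, \qquad (l,r,u\psi) \mapsto \ol{\lambda(l,r,u)} . \]
It is surjective by Lemma \ref{star}(a), and $\mu\ol{w}$ is the identity because $\lambda(l,r,u)$ has weight $(l,r,u\psi)$. So $\mu$ and $\ol{w}$ are mutually inverse.

Finally, if $a=(p,l,r,q)$ is an edge of $\Sq_e$ then $t^{-1}at=(t^{-1}p,l,r,qt)$ is an edge of $\Sq_{t^{-1}et}$. As $qt(t^{-1}et)=qet$, its weight is $(aw) \lhd t\psi$. Summing over the edges of $\alpha$ gives \eqref{equiv}.
\end{proof}

\subsection{The exact sequence}

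\begin{thm}[{\cite[Theorem 4.10]{GM2}}]
\label{main}
Let $\cP=[X:\cR]$ be a presentation of an inverse monoid $M$. The maps $\alpha \mapsto \alpha^t$ induce $M$--module structures on $\bigsqcup_{e \in E} \pi_e$ and on $\bigsqcup_{e \in E} S_e^{ab}$, and the inclusions $\pi_e \to S_e$ and the maps $\R : S_e \to K_e$ induce a short exact sequence of $M$--modules
\[ 0 \to \bigsqcup_{e \in E} \pi_e \to \bigsqcup_{e \in E} S_e^{ab} \xrightarrow{\ \ol{\R}\ } \cK \to 0 . \]
The middle term is isomorphic to the free $M$--module $\cF$ on $\cR$.
\end{thm}

\begin{proof}
Taking $k=e$ in Lemma \ref{star}(b) shows that $\pi_e$ is central in $S_e$. Since $K_e$ is free, the surjection $\R : S_e \to K_e$ splits. Hence $S_e \cong \pi_e \times K_e$ with $\R$ as the projection, and on abelianising we find that
\[ 0 \to \pi_e \to S_e^{ab} \to K_e^{ab} \to 0 \]
is exact.

Use Proposition \ref{weight} to transport the module structure of $\cF$ to $\bigsqcup_e S_e^{ab}$. By \eqref{equiv}, the resulting action is $\ol{\alpha} \lhd t\psi = \ol{\alpha^t}$. Now
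\[ (\alpha^t)\R = t^{-1}(\alpha\R)t . \]
So $\alpha \in \pi_e$ implies $\alpha^t \in \pi_{t^{-1}et}$, and $\bigsqcup_e \pi_e$ is a submodule. The same formula shows that the action on the quotient $\bigsqcup_e K_e^{ab}$ is $\ol{k} \lhd t\psi = \ol{t^{-1}kt}$, and so the quotient module is $\cK$.
\end{proof}

In explicit terms, the weight identifies the module of identities $\bigsqcup_e \pi_e$ with the kernel of the surjection
\[ \cF \to \cK, \qquad (l,r,u\psi) \mapsto \ol{u^{-1}l^{-1}ru} . \]

\section{The crossed module of a presentation}
\label{crossed}
The proof of Theorem \ref{main} is complete. We add that the intermediate result \cite[Theorem 4.7]{GM2}, which we have bypassed, follows by multiplying weights instead of adding them.

A \textit{crossed $\cT$--module} consists of groups $C_e$ $(e \in E)$, homomorphisms $\partial$ from $C_e$ to the maximal subgroup of $\cT$ at $e$, and homomorphisms $C_{tt^{-1}} \to C_{t^{-1}t}$, $c \mapsto c^t$, for $t \in \cT$. These are required to satisfy
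\[ c^e=c, \qquad (c^t)^s=c^{ts}, \qquad (c^t)\partial = t^{-1}(c\partial)t, \qquad c^{d\partial}=d^{-1}cd \]
whenever $c,d \in C_e$, $tt^{-1}=e$ and $ss^{-1}=t^{-1}t$. A morphism is a family of homomorphisms that respects $\partial$ and the action.

The groups $S_e$ form a crossed $\cT$--module $S$, with $\partial=\R$. Indeed, if $tt^{-1}=e$ and $\alpha\R=h$ then
\[ (\alpha * \beta)^t = \alpha^t \circ (t^{-1}ht)\beta^t = \alpha^t * \beta^t . \]
The first three axioms are immediate, and the fourth is Lemma \ref{star}(b).

\begin{prop}
The crossed module $S$ is free on the edges $\lambda(l,r,f)$ with $(l,r) \in \cR$, $f \in E$ and $f \leqslant l^{-1}l$. That is, given a crossed $\cT$--module $C$ and elements $c_{l,r,f} \in C_f$ with $c_{l,r,f}\,\partial = fl^{-1}rf$, there is a unique morphism $S \to C$ taking each $\lambda(l,r,f)$ to $c_{l,r,f}$.
\end{prop}

\begin{proof}
For $(l,r,u) \in U_e$ put $f=uu^{-1}$ and $c(l,r,u) = (c_{l,r,f})^u \in C_e$. Since $\lambda(l,r,u)=\lambda(l,r,f)^u$, a morphism must take $\lambda(l,r,u)$ to $c(l,r,u)$, and so is unique by Lemma \ref{star}(a). We note that
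\begin{equation}
\label{labels}
c(l,r,u)\partial = \lambda(l,r,u)\R \quad \text{and} \quad c(l,r,u)^t = c(l,r,ut) \ \text{ if } tt^{-1}=e .
\end{equation}

Give the edge $(p,l,r,q)$ of $\Sq_e$ the weight $c(l,r,qe)$, and multiply weights along paths, inverting those of edges traversed backwards. In a square \eqref{cell} of $\Sq_e$, the edges $xb$ and $x'b$ have a common weight $d$. By \eqref{edge}, \eqref{labels} and Lemma \ref{kernel}(b),
\[ d\partial = (xy)^{-1}xy'e = (ye)^{-1}(y'e), \]
and so $(ye)(d\partial)=y'e$ by \eqref{sep}. Hence if $ay$ has weight $g$, then $ay'$ has weight $g^{d\partial}=d^{-1}gd$, and both routes across the square have weight $gd$.

The weight is therefore homotopy invariant. As it ignores left contexts, it defines homomorphisms $S_e \to C_e$, and these take $\lambda(l,r,u)$ to $c(l,r,u)$. By \eqref{labels} they respect $\partial$ and the action on generators, and so they form a morphism.
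\end{proof}

\end{document}
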